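\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hb}{\overline{\mathbb{H}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Real solutions of the Quantum KdV Bethe Ansatz]{On real solutions of the Quantum KdV Bethe Ansatz: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conti and Masoero proved that, for degree greater than $2$ and large momentum, each integer partition labels exactly one normalised solution with positive roots of the Bethe Ansatz Equations of the Quantum KdV model, and they located its roots by a WKB formula. We give a short and self-contained proof of this theorem, including the estimate that is uniform in the root-number.

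We record the holes in a staircase function. This turns the Bethe Ansatz Equations into a single order-preserving integral equation with no free boundary. Existence follows by monotone iteration between two explicit functions, uniqueness by a dilation argument of Avila, and the asymptotics by one integration by parts and a maximum principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Bethe Ansatz Equations (BAE) of the Quantum KdV model \cite{BLZ97} ask for an entire function $Q$ of order $\frac{1+\alpha}{2\alpha}$, with simple zeroes, such that
\begin{equation}\label{eq:BAE}
e^{-4\pi i p}\,\frac{Q\big(xe^{-\frac{2\pi i}{1+\alpha}}\big)}{Q\big(xe^{\frac{2\pi i}{1+\alpha}}\big)}=-1\qquad\text{whenever } Q(x)=0 .
\end{equation}
Here $p\geq0$ is the momentum and $2\alpha$ is the degree. The ODE/IM correspondence \cite{DT,BLZ03} predicts that the zeroes of $Q$, called Bethe roots, are the eigenvalues of an anharmonic oscillator.

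For $\alpha>1$ and large $p$, Conti and Masoero \cite{CM} classified the solutions with positive roots, and computed the roots precisely enough to compare them with such spectra. Their proof uses a nonlinear integral equation with a free boundary, in which the positions of the holes are further unknowns. They solve it by a contraction argument, which rests on estimates for two families of discontinuous oscillatory integrals.

We give a short proof of their result, Theorem \ref{thm:main} below. It is based on two observations.
\begin{itemize}
\item The BAE with prescribed holes take the form $z=-2p+\bb{K}[\mc{N}\circ z]$, where $\bb{K}$ is a positive convolution operator and $\mc{N}$ is an explicit staircase function. The right-hand side is order-preserving in $z$.
\item The WKB approximation solves the same equation with $\max(t,0)$ in place of $\mc{N}(t)$. The function $\max(t,0)$ is $1$-Lipschitz, and its difference from $\mc{N}$ has a bounded primitive. Hence the two solutions can be compared directly, without locating any boundary or any hole.
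\end{itemize}

\subsection{Notation}
\begin{itemize}
\item We fix $\alpha>1$ and a partition $[\nu]=(\nu_1\geq\dots\geq\nu_H)$ of $N\geq 0$ into $H$ positive parts. We set
\[
\theta=\frac{2\pi}{1+\alpha},\qquad \gamma=1-\frac{\theta}{\pi}=\frac{\alpha-1}{\alpha+1},\qquad \delta=\frac{1}{1+\gamma}=\frac{1+\alpha}{2\alpha}.
\]
\item $D=x\frac{d}{dx}$, $t_+=\max(t,0)$, and $\chi_J$ is the indicator function of $J$.
\item $X\lesssim Y$ means $X\leq CY$, with $C$ depending only on $\alpha$, $[\nu]$ and any parameter shown as a subscript. $X\asymp Y$ means $X\lesssim Y\lesssim X$, and $X\sim Y$ means $X/Y\to1$.
\item `$p$ is large' means that $p$ exceeds a number depending only on $\alpha$ and $[\nu]$.
\end{itemize}

\subsection{The Bethe Ansatz Equations}
We use the terminology of \cite{CM}. A solution $Q$ is \emph{purely real} if all its roots are positive. It is \emph{normalised} if $Q(0)=1$ and the number $n_Q(x)$ of roots in $(0,x]$ satisfies $n_Q(x)\sim x^\delta$ as $x\to+\infty$.\footnote{In \cite{CM} the first condition is printed as $Q(1)=1$. Its only role is to fix a constant factor.} Since $\delta<1$, Hadamard's theorem gives $Q(x)=\prod_y(1-x/y)$, where $y$ runs over the roots. The \emph{associated function} of $Q$ is
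\begin{equation}\label{eq:z}
z(x)=-2p+\sum_y F\Big(\frac xy\Big),\qquad F(x)=\frac1\pi\arg\big(1-xe^{-i\theta}\big),\qquad x\geq0 .
\end{equation}
The function $F$ increases strictly from $F(0)=0$ to $F(+\infty)=\gamma$, so $z$ increases strictly from $-2p$ to $+\infty$. For $x>0$ the left-hand side of \eqref{eq:BAE} is $e^{2\pi i z(x)}$. Thus the BAE say that $z(y)\in\bb{Z}+\frac12$ at every root $y$.

\subsection{Roots and Holes}
For $k\in\bb{Z}_p=\{k\in\bb{Z}\,|\,k\geq-2p-\frac12\}$ let $x_k=z^{-1}(k+\frac12)$. The integer $k$ is a \emph{root-number} if $Q(x_k)=0$, and a \emph{hole-number} otherwise. The set of hole-numbers labelled by $[\nu]$ is\footnote{The corresponding formula of \cite[Lemma 1.3]{CM} lists the parts in increasing order. Our references to \cite{CM} use the numbering of the arXiv version.}
\[
\bb{H}_{[\nu]}=\{k\in\bb{Z}_p\,|\,k<-H\}\cup\{\nu_j-j\,|\,1\leq j\leq H\}.
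\]
We always assume that $2p\geq H+\frac12$. The complementary set of root-numbers is then independent of $p$:
\[
\Hb=\{k\in\bb{Z}\,|\,k\geq-H\}\setminus\{\nu_j-j\,|\,1\leq j\leq H\}.
\]

The roots are described by the constants
\[
A=(1+\alpha)\left(\frac{\Gamma\big(\frac1{2\alpha}\big)}{\sqrt{\pi\alpha}\,\Gamma(\delta)}\right)^{1/\delta},\qquad
B=\frac{(1+\alpha)^{3/2}}{\sqrt2\,\alpha},
\]
and by the WKB integral
\begin{equation}\label{eq:tau}
\tau(\xi)=\frac{2(1+\alpha)}{\pi}\int_0^\infty\Big(\tfrac{1+\alpha}{\alpha}\,\alpha^{\frac1{1+\alpha}}\,\xi u^2-u^{2\alpha+2}-1\Big)_+^{1/2}\,\frac{du}{u},\qquad \xi>0 .
\end{equation}
For $h\in\{0,H\}$ and large $p$ we put
\begin{equation}\label{eq:lh}
\omega_h=A\Big(p-\frac{h}{\sqrt{2(1+\alpha)}}\Big)^{1/\delta},\qquad
l_h(x)=p\,\tau\Big(\frac{x}{\omega_h}\Big)-\frac hB\,(D\tau)\Big(\frac{x}{\omega_h}\Big),\quad x>\omega_h .
\end{equation}
The function $l_H$ is the one denoted by $l(\cdot\,;\omega_H,p)$ in \cite{CM}. We shall see that it increases strictly from $-H$ to $+\infty$.

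\begin{theorem}\label{thm:main}
(1) If $2p\geq H+\frac12$, the BAE \eqref{eq:BAE} have exactly one purely real and normalised solution whose set of hole-numbers is $\bb{H}_{[\nu]}$.\\
(2) If $p$ is large, its roots satisfy
\begin{equation}\label{eq:fixedk}
\left|\frac{x_k}{p^{\frac{2\alpha}{1+\alpha}}}-A\left[1+\frac{\sqrt2\,\alpha}{(1+\alpha)^{3/2}}\Big(k+\frac12\Big)\frac1p\right]\right|\lesssim_k\frac1{p^2},\qquad \forall k\in\Hb .
\end{equation}
(3) If $p$ is large and $\hat x_k=l_H^{-1}(k+\frac12)$, then for every $\e\in(0,1]$
\begin{equation}\label{eq:uniform}
\left|\frac{x_k}{\hat x_k}-1\right|\lesssim_\e\frac1{p^2}\Big(1+\frac{|k|}{p}\Big)^{-2+\e},\qquad\forall k\in\Hb .
\end{equation}
\end{theorem}

Parts (1) and (2) contain \cite[Theorem 1.4]{CM}, where (1) is stated for large $p$. Part (3) is the uniform estimate of \cite[Theorem 5.8]{CM}.

\subsection{Organisation of the paper}
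Section \ref{sec:IBA} introduces the integral equation and its WKB approximation. Section \ref{sec:osc} estimates the only oscillatory integral that occurs, and compares the two solutions. Section \ref{sec:proof} proves Theorem \ref{thm:main}. No result of \cite{CM} or of the other works discussed below is assumed.

\subsection{Note on the literature}
Integral equations for the function $z$ go back to \cite{KBP,DDV}; see \cite{Koz} for a rigorous treatment of the XXZ chain. Several ideas come from \cite{CM}: writing the sum over the roots as a convolution with a step function, separating a sawtooth term from it, and using power weights. The fact that \eqref{eq:tau} solves the linearised equation is also due to \cite{CM}, as is the idea of proving it by contour integration. We reprove it in Proposition \ref{prop:tau}.

The use of order is due to Avila \cite{Avila}, who proved the convergence of Voros's quantisation scheme \cite{Voros}; see also \cite{Eremenko}. Our iteration is that scheme written for $z$ instead of the roots, and our uniqueness argument is essentially Avila's. Although \cite{CM} quotes \cite{Avila} only for two ground states, part (1) can be deduced from \cite[Theorem 2.1]{Avila}, even for $2p>H-\frac1{1+\alpha}$: one takes his angle to be $\pi\gamma$, and his constants $Q_j$ to be the numbers $2p+k+\frac12$ with $k\in\Hb$. We therefore claim no novelty for the statement of (1). Avila constructs sub- and supersolutions as sequences, whereas in our formulation they are simply $x^\delta+\mathrm{const}$. He does not study the dependence on $p$, which is the subject of (2) and (3).

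Finally, an equation of the form $l=-2p+\bb{K}[l_+]$ is familiar as the zero-temperature limit of the equation of Yang and Yang \cite{YY}, who also used monotone iteration. The case $\alpha=1$, which we exclude, is treated by different methods in \cite{MR}.

\section{Integral Bethe Ansatz}\label{sec:IBA}

\subsection{The convolution operator}
Let
\[
K(x)=DF(x)=\frac{\sin\theta}{\pi}\,\frac{x}{1-2x\cos\theta+x^2},\qquad
\bb{K}[f](x)=\int_0^\infty K\Big(\frac xy\Big)f(y)\,\frac{dy}{y}.
\]
Since $0<\theta<\pi$, the denominator of $K$ is comparable to $1+x^2$. Hence
\begin{equation}\label{eq:K}
K(x)=K(1/x)\asymp\min(x,1/x),\qquad |DK|\lesssim K,\qquad F\lesssim K\ \text{ on }(0,1].
\end{equation}
We also have $\bb{K}[f](x)=\int_0^\infty K(v)f(xv)\frac{dv}{v}$. So $\bb{K}$ preserves inequalities, maps non-decreasing functions to non-decreasing functions, and commutes with dilations.

\begin{lemma}\label{lem:K}
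(1) For $|s|<1$ and $c>0$,
\[
\bb{K}[y^s](x)=\Phi(s)\,x^s,\quad \Phi(s)=\frac{\sin(\gamma\pi s)}{\sin(\pi s)},\qquad
\bb{K}\big[(y-c)_+^{1/2}\big](x)=\Re\sqrt{xe^{i\theta}-c},
\]
with the principal square root. Moreover $\Phi(0)=\gamma$, $\Phi(\delta)=1$, and $0<\Phi(s)<1$ for $|s|<\delta$.\\
(2) Let $m\not\equiv0$ be non-decreasing, zero near $0$, and $O(x^\delta)$ at infinity. Then $f=\bb{K}[m]$ is of class $C^2$, $f(0^+)=Df(0^+)=0$, and
\[
f(x)=\int F\Big(\frac xy\Big)dm(y),\qquad Df(x)=\int K\Big(\frac xy\Big)dm(y)>0,\qquad |D^2f|\lesssim Df .
\]
(3) (Maximum principle.) Let $f\geq0$ be continuous on $(0,\infty)$, bounded near $0$, and $o(x^\delta)$ at infinity. If $c\geq0$ and $0\leq s<\delta$, then
\[
f\leq\bb{K}[f]+cx^{-s}\quad\Longrightarrow\quad f\leq\frac{c}{1-\Phi(s)}\,x^{-s}.
\]
\end{lemma}

\begin{proof}
(1) With $\zeta=xe^{i\theta}$ we have $\frac1yK(\frac xy)=\frac1\pi\frac{\Im\zeta}{|y-\zeta|^2}$. Thus $\bb{K}[f](x)$ is the Poisson integral at $\zeta$ of $f$, extended by zero to $y<0$. For $0<s<1$, the functions
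\[
|\zeta|^s\,\frac{\sin\big(s(\pi-\arg\zeta)\big)}{\sin(\pi s)}\qquad\text{and}\qquad\Re\sqrt{\zeta-c}
\]
are harmonic in the upper half-plane, continuous up to the boundary, and $o(|\zeta|)$. They are therefore the Poisson integrals of their boundary values $y_+^s$ and $(y-c)_+^{1/2}$. Negative $s$ is covered by $K(x)=K(1/x)$, and $s=0$ by $F(+\infty)=\gamma$. The remaining claims follow from $\sin(\pi s)-\sin(\gamma\pi s)=2\cos\frac{\pi s}{2\delta}\sin\frac{\theta s}{2}$.\\
(2) The formula for $f$ follows from $F(\frac xy)=\int_y^\infty K(\frac xv)\frac{dv}{v}$ and Tonelli's theorem. The functions $F$, $K$ and $DK$ are $O(x)$, and $\int y^{-1}dm(y)<\infty$. So we may differentiate twice under the integral sign, and $f$, $Df$ are $O(x)$. The last bound comes from $|DK|\lesssim K$.\\
(3) Iterating the hypothesis gives $f\leq\bb{K}^j[f]+cx^{-s}/(1-\Phi(s))$ for all $j$. For every $\eta>0$ there is a $C_\eta$ such that $f\leq\eta x^\delta+C_\eta$, and then $\bb{K}^j[f]\leq\eta x^\delta+\gamma^jC_\eta$. Let $j\to\infty$ and then $\eta\to0$.
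\end{proof}

\subsection{The IBA equation}
We encode the partition in the staircase function
\[
\mc{N}(t)=\#\big\{k\in\Hb\,\big|\,k+\tfrac12\leq t\big\},\qquad t\in\bb{R},
\]
which is non-decreasing and right-continuous. There are $(\lfloor t+\frac12\rfloor+H)_+$ integers $k\geq-H$ with $k+\frac12\leq t$. The set $\Hb$ omits $H$ of the integers $k\geq -H$, all smaller than $N$. Hence
\begin{equation}\label{eq:N}
t-\tfrac12\leq\mc{N}(t)\leq\big(t+H+\tfrac12\big)_+,\qquad \mc{N}(t)=\big\lfloor t+\tfrac12\big\rfloor\ \text{ for }t\geq N .
\end{equation}
If $Q$ has hole-numbers $\bb{H}_{[\nu]}$, then $n_Q=\mc{N}\circ z$. By Lemma \ref{lem:K}(2), formula \eqref{eq:z} becomes the Integral Bethe Ansatz (IBA) equation
\begin{equation}\label{eq:IBA}
z=-2p+\bb{K}[\mc{N}\circ z]\qquad\text{on }(0,\infty).
\end{equation}
The converse also holds.

\begin{proposition}\label{prop:IBA}
Let $z$ be a non-decreasing solution of \eqref{eq:IBA} with $z(x)\sim x^\delta$ at infinity. Then $z$ is the associated function of a purely real and normalised solution of the BAE with hole-numbers $\bb{H}_{[\nu]}$. Moreover $z\in C^2$, $Dz>0$ and $|D^2z|\lesssim Dz$.
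\end{proposition}

\begin{proof}
The function $n=\mc{N}\circ z$ is non-decreasing and integer-valued, and $n(x)\sim x^\delta$. Dominated convergence in \eqref{eq:IBA} gives $z(0^+)=-2p+\gamma n(0^+)$. By the right-continuity of $\mc{N}$, by \eqref{eq:N}, and since $2p\geq H+\frac12$,
\[
n(0^+)=\mc{N}\big(z(0^+)\big)\leq\big(\gamma n(0^+)-2p+H+\tfrac12\big)_+\leq\gamma n(0^+).
\]
So $n$ vanishes near $0$, and Lemma \ref{lem:K}(2) applies with $m=n$. It gives the last assertion, and shows that $z$ increases continuously and strictly from $-2p$ to $+\infty$.

Consequently $n$ is the counting function of the distinct positive numbers $x_k=z^{-1}(k+\frac12)$, $k\in\Hb$, and $z(x)=-2p+\sum_{k\in\Hb}F(x/x_k)$. The product $Q(x)=\prod_{k\in\Hb}(1-x/x_k)$ has order $\delta$, is normalised, and has associated function $z$. Since $z(x_k)=k+\frac12$, it solves the BAE with root-numbers $\Hb$.
\end{proof}

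\subsection{Linearised IBA equation}
We now replace $\mc{N}(t)$ by $t_+$ in \eqref{eq:IBA}, and solve the resulting equation by means of $\tau$.

\begin{proposition}\label{prop:tau}
(1) The function $\tau$ is continuous, non-decreasing, and zero on $(0,1]$. We have $\tau(\xi)\sim B(\xi-1)$ as $\xi\to1^+$, and $\tau(\xi)\sim(A\xi)^\delta$ as $\xi\to+\infty$.\\
(2) $\bb{K}[\tau]=\tau+2$ on $[1,\infty)$.
\end{proposition}

\begin{proof}
Let $a=\frac1{1+\alpha}<\frac12$ and $b=1-a$. The substitution $u^{2\alpha+2}=t/\alpha$ turns \eqref{eq:tau} into
\[
\tau(\xi)=\frac1{\pi\sqrt b}\int_0^\infty V(t)_+^{1/2}\,\frac{dt}{t},\qquad V(t)=\xi t^a-at-b .
\]
(1) The first sentence follows from this formula and the inequality $t^a\leq at+b$, which is strict unless $t=1$. As $\eta=\xi-1\to0^+$, the set $\{V>0\}$ shrinks to $t=1$, where $at+b-t^a\sim\frac{ab}2(t-1)^2$. Hence
\[
\tau(\xi)\sim\frac1{\pi\sqrt b}\int_{\bb{R}}\Big(\eta-\frac{ab}{2}v^2\Big)_+^{1/2}dv=\frac{\eta}{b\sqrt{2a}}=B\eta .
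\]
As $\xi\to+\infty$, we substitute $t=(\xi/a)^{1/b}v$. Monotone convergence and Euler's Beta integral give
\[
\frac{\tau(\xi)}{(\xi/a)^\delta}\longrightarrow\frac1{\pi\sqrt\alpha}\int_0^1(v^a-v)^{1/2}\,\frac{dv}{v}=\frac{\Gamma\big(\frac1{2\alpha}\big)}{\sqrt{\pi\alpha}\,\Gamma(\delta)}=(aA)^\delta .
\]
(2) Fix $\xi\geq1$ and continue $V$ to the slit plane $t=re^{i\beta}$, $0<\beta<2\pi$. Since $2\pi a=\theta$, its value on the edge $\beta=2\pi$ is $\xi e^{i\theta}r^a-ar-b$. Tonelli's theorem and the square-root formula of Lemma \ref{lem:K}(1), with $c=r^{-a}(ar+b)$, give
\begin{equation}\tag{a}\label{eq:a}
\pi\sqrt b\,\big(\bb{K}[\tau](\xi)-\tau(\xi)\big)=\int_0^\infty\Re\Big(\sqrt{V(re^{2\pi i})}-\sqrt{V(r)}\Big)\frac{dr}{r}.
\end{equation}

We claim that $V$ omits $(-\infty,0]$ in the slit plane. Otherwise $\xi t^a=at+d$ for some such $t$ and some real $d\leq b$. Taking imaginary parts, before and after multiplying by $e^{-i\beta}$, we find
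\begin{equation}\tag{b}\label{eq:b}
\xi r^a\sin(a\beta)=ar\sin\beta,\qquad \xi r^a\sin(b\beta)=d\sin\beta .
\end{equation}
As $0<a\beta<\pi$, the first identity forces $0<\beta<\pi$. By concavity, $\sin(a\beta)>a\sin\beta$ and $\sin(b\beta)>b\sin\beta$. Then \eqref{eq:b} gives $r>\xi r^a$, whence $r>1$, and $d>b\,\xi r^a>b$. This contradiction proves the claim.

The principal branch $\sqrt V$ is thus holomorphic in the slit plane, and it extends continuously to each edge. We integrate $\sqrt V\,dt/t$ along a keyhole contour and take real parts. By Cauchy's theorem, the right-hand side of \eqref{eq:a} equals
\[
\lim_{r\to0}J(r)-\lim_{r\to\infty}J(r),\qquad J(r)=\int_0^{2\pi}\Im\sqrt{V(re^{i\beta})}\,d\beta .
\]
As $r\to0$ we have $\sqrt V\to\pm i\sqrt b$, with a sign independent of $\beta$. The sign is $+$, because $\Im V>0$ on the edge $\beta=2\pi$. So $J(r)\to2\pi\sqrt b$. As $r\to\infty$ we have $\sqrt V=\pm i\sqrt{ar}\,e^{i\beta/2}+O(r^{a-\frac12})$, again with a fixed sign. Since $\int_0^{2\pi}\cos\frac\beta2\,d\beta=0$ and $a<\frac12$, we get $J(r)\to0$. Hence \eqref{eq:a} equals $2\pi\sqrt b$.
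\end{proof}

The regularity of $\tau$ now comes from the equation itself. Put $w=-2+\bb{K}[\tau]$. By Lemma \ref{lem:K}(2), $w$ is an increasing $C^2$ diffeomorphism from $(0,\infty)$ onto $(-2,\infty)$, and $|D^2w|\lesssim Dw$. By Proposition \ref{prop:tau}, $w=\tau$ on $[1,\infty)$. Thus $w(1)=0$, $w'(1)=B$ and $w_+=\tau$, and Lemma \ref{lem:K}(2) gives
\begin{equation}\label{eq:w}
w=-2+\bb{K}[\chi_{[1,\infty)}w],\qquad Dw=\bb{K}[\chi_{[1,\infty)}Dw].
\end{equation}
Moreover $Dw(\xi)=\int_0^\infty (DK)(1/v)\,\tau(\xi v)\frac{dv}{v}$. The same integral with $y^\delta$ in place of $\tau(y)$ equals $D\bb{K}[y^\delta]=\delta\xi^\delta$. So dominated convergence yields
\begin{equation}\label{eq:Dw}
Dw(\xi)\sim\delta(A\xi)^\delta\ \text{ as }\xi\to+\infty,\qquad\text{and hence}\qquad Dw\gtrsim1\ \text{ on }[1,\infty).
\end{equation}
From now on we extend $l_h$ to $(0,\infty)$ by writing $w$ for $\tau$ in \eqref{eq:lh}.

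\begin{lemma}\label{lem:l}
Let $p$ be large and $h\in\{0,H\}$. Then $l_h$ is strictly increasing, $l_h(0^+)=-2p$, $l_h(\omega_h)=-h$, and $l_h(x)\sim x^\delta$ at infinity. For $\e\in(0,1]$ and $s=(1-\e)\delta$,
\begin{equation}\label{eq:lerr}
\big|l_h+2p-\bb{K}[(l_h)_+]\big|\lesssim p^{-\e}x^{-s}\qquad\text{on }(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
The values at $0^+$ and $\omega_h$ are immediate. By \eqref{eq:Dw}, $l_h(x)\sim(p-h\delta/B)(Ax/\omega_h)^\delta$, and this equals $x^\delta$ because $\delta/B=1/\sqrt{2(1+\alpha)}$. Since $|D^2w|\lesssim Dw$, we have $Dl_h(x)\geq\frac p2(Dw)(x/\omega_h)>0$ for large $p$. In particular $Dl_h\gtrsim p$ on $[\omega_h,\infty)$.

By \eqref{eq:w}, $l_h=-2p+\bb{K}[\chi_{[\omega_h,\infty)}l_h]$. So the left-hand side of \eqref{eq:lerr} is $|\bb{K}[\chi_Il_h]|$, where $I=\{y\,|\,-h\leq l_h(y)<0\}$. This interval is empty if $h=0$. Otherwise it starts at $\omega_h$, and $\int_I\frac{dy}{y}\lesssim p^{-1}$ because $Dl_h\gtrsim p$ on it. For $y\in I$ we have $|l_h(y)|\leq h$ and $K(x/y)\lesssim(y/x)^s\lesssim p^{1-\e}x^{-s}$. This proves \eqref{eq:lerr}.
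\end{proof}

\section{The oscillatory integral and a-priori estimates}\label{sec:osc}
Let $M=\frac{\alpha-1}2(H+\frac12)$. In this section $p$ is large, and $z$ is a non-decreasing solution of \eqref{eq:IBA} such that
\begin{equation}\label{eq:barriers}
x^\delta-(1+\alpha)p-M\leq z(x)\leq x^\delta-2p+M,\qquad\forall x>0 .
\end{equation}
Such a solution is constructed in Section \ref{sec:existence}, independently of what follows. Proposition \ref{prop:IBA} applies to it.

\begin{lemma}\label{lem:Dz}
At every $x$ with $z(x)\geq-H$,
\[
z(x)+p\geq\tfrac p2,\qquad z(x)+p\asymp x^\delta,\qquad Dz(x)\gtrsim z(x)+p .
\]
\end{lemma}

\begin{proof}
The first bound holds for $p\geq2H$. The second follows from the first and \eqref{eq:barriers}, once $p\geq M$. For the third we use \eqref{eq:K} and $F\leq\gamma$:
\[
Dz(x)=\sum_{k\in\Hb}K\Big(\frac x{x_k}\Big)\gtrsim\sum_{k\in\Hb,\ x_k>x}F\Big(\frac x{x_k}\Big)\geq z(x)+2p-\gamma\,\mc{N}\big(z(x)\big).
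\]
By \eqref{eq:N}, $\mc{N}(z(x))\leq z(x)+H+\frac12\leq z(x)+2p$. So the right-hand side is at least $(1-\gamma)(z(x)+2p)$.
\end{proof}

\begin{proposition}\label{prop:compare}
For $h\in\{0,H\}$ and $\e\in(0,1]$,
\begin{equation}\label{eq:compare}
|z(x)-l_h(x)|\lesssim_\e p^{-\e}x^{-(1-\e)\delta},\qquad\forall x>0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $s=(1-\e)\delta$ and $\psi(t)=\mc{N}(t)-t_+$. The IBA equation reads
\[
z=-2p+\bb{K}[z_+]+\bb{K}[\psi\circ z].
\]
By \eqref{eq:N}, $\psi$ vanishes for $t\leq-H$, and for $t\geq N$ it is periodic with mean zero. Hence $\Psi(t)=\int_{-H}^t\psi$ is bounded. Let $\omega=z^{-1}(-H)$. Integrating by parts,
\begin{align*}
\bb{K}[\psi\circ z](x)&=\int_\omega^\infty\frac{K(x/y)}{Dz(y)}\,d\Psi\big(z(y)\big)\\
&=\int_\omega^\infty\Psi\big(z(y)\big)\left[\frac{(DK)(x/y)}{Dz(y)}+\frac{K(x/y)\,D^2z(y)}{Dz(y)^2}\right]\frac{dy}{y}.
\end{align*}
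There are no boundary terms, since $\Psi(-H)=0$ and $K(x/y)/Dz(y)\to0$ as $y\to\infty$. Recall that $|DK|\lesssim K$ and $|D^2z|\lesssim Dz$. Moreover, Lemma \ref{lem:Dz} gives $1/Dz(y)\lesssim p^{-\e}y^{-s}$ for $y\geq\omega$. Therefore
\[
\big|\bb{K}[\psi\circ z]\big|\lesssim p^{-\e}\,\bb{K}[y^{-s}]\leq p^{-\e}x^{-s}.
\]
We combine this with \eqref{eq:lerr} and with $|z_+-(l_h)_+|\leq|z-l_h|$. It follows that $f=|z-l_h|$ satisfies
\[
f\leq\bb{K}[f]+Cp^{-\e}x^{-s},\qquad C\lesssim1 .
\]
Since $f$ is bounded near $0$ and $o(x^\delta)$ at infinity, Lemma \ref{lem:K}(3) gives \eqref{eq:compare}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Existence}\label{sec:existence}
Let $2p\geq H+\frac12$. The map $\mc{T}[f]=-2p+\bb{K}[\mc{N}\circ f]$ preserves inequalities, and it sends non-decreasing functions to non-decreasing functions. Put
\[
\overline z(x)=x^\delta+M,\qquad \underline z(x)=x^\delta-(1+\alpha)p-M .
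\]
We have $\bb{K}[y^\delta]=x^\delta$, $\bb{K}[1]=\gamma$ and $\gamma(M+H+\frac12)=M$. So \eqref{eq:N} gives
\begin{align*}
\mc{T}[\overline z]&\leq-2p+x^\delta+\gamma\big(M+H+\tfrac12\big)=\overline z-2p,\\
\mc{T}[\underline z]&\geq-2p+x^\delta-(\alpha-1)p-\gamma\big(M+\tfrac12\big)\geq\underline z .
\end{align*}
Hence the iterates $z_j=\mc{T}^j[\overline z]$ decrease with $j$ and stay above $\underline z$. Their pointwise limit $z$ is a non-decreasing function which satisfies \eqref{eq:barriers}. As $\mc{N}$ is right-continuous, $\mc{N}\circ z_j\to\mc{N}\circ z$ pointwise, and dominated convergence gives $z=\mc{T}[z]$. Proposition \ref{prop:IBA} now provides the required solution $Q$.

\subsection{Uniqueness}
Let $(x_k)_{k\in\Hb}$ and $(\tilde x_k)_{k\in\Hb}$ be the roots of two purely real and normalised solutions with hole-numbers $\bb{H}_{[\nu]}$. For $k\geq N$ we have $n_Q(x_k)=k+1$, so the normalisation gives $x_k^\delta\sim k$. Likewise $\tilde x_k^\delta\sim k$, and thus $x_k/\tilde x_k\to1$.

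Suppose that $\sup_k x_k/\tilde x_k>1$. Then the supremum is attained at some $k$. For this $k$ we have $x_k/x_j\geq\tilde x_k/\tilde x_j$ for all $j$, with strict inequality for large $j$. Since $F$ is strictly increasing,
\[
2p+k+\tfrac12=\sum_{j\in\Hb}F\Big(\frac{x_k}{x_j}\Big)>\sum_{j\in\Hb}F\Big(\frac{\tilde x_k}{\tilde x_j}\Big)=2p+k+\tfrac12,
\]
which is absurd. So $x_k\leq\tilde x_k$ for all $k$, and by symmetry the two sequences coincide. This proves part (1).

\subsection{Asymptotics of the roots}
Let $p$ be large and let $z$ be the function constructed in Section \ref{sec:existence}.

We first apply \eqref{eq:compare} at $x=x_k$, with $h=0$ and $\e=1$. Since $l_0(x)=p\,w(x/\omega_0)$ and $\omega_0=Ap^{1/\delta}$, we obtain
\[
w\Big(\frac{x_k}{Ap^{1/\delta}}\Big)=\frac{k+\frac12}{p}+O(p^{-2}),
\]
uniformly in $k$. For large $p$ the right-hand side lies in $[-1,|k|+1]$. On this interval $w^{-1}$ is of class $C^2$, with $w^{-1}(0)=1$ and $(w^{-1})'(0)=1/B$. Taylor's formula gives \eqref{eq:fixedk}, which is part (2).

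We then apply \eqref{eq:compare} at $x=\hat x_k$, with $h=H$. Since $z(x_k)=k+\frac12=l_H(\hat x_k)$,
\[
|z(\hat x_k)-z(x_k)|\lesssim_\e p^{-\e}\,\hat x_k^{-(1-\e)\delta}.
\]
The case $\e=1$ shows that the left-hand side is at most $\frac12$ for large $p$. Thus $z\geq k\geq-H$ on the closed interval with endpoints $x_k$ and $\hat x_k$. By Lemma \ref{lem:Dz}, on this interval $Dz\gtrsim p+k$ and $x^\delta\gtrsim p+k$. The mean value theorem in the variable $\log x$ yields
\[
\Big|\log\frac{x_k}{\hat x_k}\Big|\lesssim_\e p^{-\e}(p+k)^{-2+\e}.
\]
For $\e=1$ this shows that the logarithm is uniformly bounded, so it is comparable to $|x_k/\hat x_k-1|$. Finally, $p+k\asymp p+|k|$ because $k\geq-H$. This gives \eqref{eq:uniform}, and Theorem \ref{thm:main} is proved. \qed

\end{document}
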